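# Complete Off-Shell Cubic Interaction for Higher Spins in $AdS_{d+1}$ Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Karapetyan, Manvelyan and Poghossian pulled back to $AdS_{d+1}$ the main term of the minimal cubic self-interaction of a Fronsdal field, leaving open the other terms required by gauge invariance. We construct the whole gauge invariant vertex for any three spins and any admissible number of derivatives, with no gauge condition. All de Donder and trace terms come from one $3\times3$ determinant, and the curvature coefficients of the ambient vertex are single finite sums. We write the vertex through $AdS$ covariant derivatives and find the first order deformation of the gauge transformations. For $d\ge4$ we prove that these $\min(s_1,s_2,s_3)+1$ vertices form a basis of the parity even cubic interactions modulo field redefinitions. As an application we obtain the cubic action of the type A theory without gauge fixing.

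## Introduction

The subject of this paper is the cubic interaction of massless higher spin (HS) fields in $AdS_{d+1}$ in Fronsdal's formulation [2]. A vertex of such fields consists of a main term, also called the transverse and traceless (TT) part, and of terms with traces and de Donder tensors. The main term labels the interaction, but only the whole sum is gauge invariant off shell.

In flat space both parts are known. The vertices were classified in the light cone gauge by Metsaev [3] and constructed covariantly in [4, 5]. Generating functions with Grassmann variables and their BRST versions followed in [6, 7, 8].

In $AdS$ space there is the frame-like construction [9], and the coupling to two scalars is known for every spin [10]. For general metric-like fields, Joung and Taronna found the TT parts in ambient space [11]. They sketched an order by order procedure for the remaining terms but did not carry it out. The recent $AdS_3$ vertices of [12] are also TT parts.

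Two works come closest to the off-shell problem. Francia, Lo Monaco and Mkrtchyan [13] constructed ambient $(A)dS$ vertices for Maxwell-like fields, including a generating function with Grassmann variables. Their vertices contain no traces, and their gauge parameters obey a differential constraint. Sleight and Taronna [14] completed the vertex of the type A theory [15] for Fronsdal fields in the de Donder gauge.

The radial pullback of [16] aims at vertices written with $AdS$ covariant derivatives. Karapetyan, Manvelyan and Poghossian [1] carried it out to all orders in the curvature for the main term of the self-interaction with $s$ derivatives. Their result contains the traces which this one term generates. The independent trace and de Donder terms, and with them gauge invariance, were left for future work.

Here we solve this remaining problem for all spins and all vertices. The key step is the identity (2.18). It shows that the Grassmann substitution which completes a TT vertex in flat space also completes every ambient $AdS$ vertex, because the curvature terms that could obstruct it cancel in the sum over the three fields. The substitution is known from flat space, and the space of TT solutions is that of [11]. To our knowledge, the identity and the resulting general off-shell Fronsdal vertex in $AdS$ are new.

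The first section collects the facts about free fields. In the second we compute the gauge variation of a general vertex. In the third we solve the resulting recurrence relations and write the interaction in explicit covariant form. Four appendices contain the proof of the basis property, the deformed gauge transformations and two low spin checks.

## 1 Radial pullback of free HS gauge fields and integration by parts

We realize $AdS_{d+1}$, $d\ge2$, as the surface $X^2=-1$ in flat $d+2$ dimensional space. The symbol $\int$ means $\int d^{d+1}x\sqrt g$ over this surface, and boundary terms are dropped. A dot denotes ambient contraction and $(\,,)$ denotes $AdS$ contraction. The spin $s$ field is

$$h(X;a)=\frac1{s!}h_{A_1\dots A_s}(X)\,a^{A_1}\cdots a^{A_s},$$

and its gauge parameter $\epsilon(X;a)$ has rank $s-1$. As in [1], they obey

$$
\begin{gathered}
X\cdot\partial_a\,h=X\cdot\partial_a\,\epsilon=0,\qquad \Box_a^2h=\Box_a\epsilon=0,\\
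X\cdot\partial\,h=(s-2)h,\qquad X\cdot\partial\,\epsilon=(s-1)\epsilon .
\end{gathered}\tag{1.1}
$$

Every double traceless field and every traceless parameter on $AdS$ has a unique extension of this kind. We introduce half of the trace, the de Donder tensor and the Fronsdal tensor:

$$D=\tfrac12\Box_ah,\qquad C=\partial\cdot\partial_a\,h-a\cdot\partial\,D,\qquad \mathcal F=\Box h-a\cdot\partial\,C. \tag{1.2}$$

On the surface, $\mathcal F$ and $\delta h=a\cdot\partial\,\epsilon$ reduce to the $AdS$ Fronsdal tensor and to $(a,\nabla)\epsilon$; see equations (1.58) and (1.65) of [1]. Since ambient derivatives commute,

$$
\begin{gathered}
\delta C=\Box\epsilon,\qquad \delta D=\partial\cdot\partial_a\,\epsilon,\qquad \Box_aC=\Box_aD=0,\\
\mathcal F'\equiv\Box_a\mathcal F=2(\Box D-\partial\cdot\partial_a\,C).
\end{gathered}\tag{1.3}
$$

The tensors $D$ and $\mathcal F$ are tangent to the surface, but $C$ is not. The commutators $[X\cdot\partial_a,\partial\cdot\partial_a]=-\Box_a$ and $[X\cdot\partial_a,a\cdot\partial]=X\cdot\partial-a\cdot\partial_a$ give

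$$X\cdot\partial_a\,C=-2D. \tag{1.4}$$

An ambient divergence does not integrate to zero. Let $J^A$ be homogeneous of degree $2n-5$, and split it as $J=J_\parallel+X\phi$ with $\phi=X\cdot J/X^2$. The divergence of $J_\parallel$ is an $AdS$ divergence, while $\partial\cdot(X\phi)=(d+2n-4)\phi$. Therefore

$$\int\partial\cdot J=\lambda_n\int X\cdot J,\qquad \lambda_n=-(d+2n-4). \tag{1.5}$$

For radius $L$ one replaces $\lambda_n$ by $\lambda_n/L^2$, and $L^2\to-L^2$ gives de Sitter space.

## 2 Gauge variation of a cubic vertex in ambient space

We take three fields $h_i(X_i;a_i)$ of spins $s_i$, with $i$ counted modulo 3. They are treated as distinct; they may be identified or contracted with a colour tensor at the end. Put $\alpha_i=\partial_{a_i}$, $P_i=\partial_{X_i}$, $P=P_1+P_2+P_3$, and

$$
\begin{gathered}
Y_i=\alpha_i\cdot P_{i+1},\qquad Z_i=\alpha_{i+1}\cdot\alpha_{i-1},\qquad G=\sum_iY_iZ_i,\\
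y_i=\frac{\partial}{\partial Y_i},\qquad z_i=\frac{\partial}{\partial Z_i}.
\end{gathered}\tag{2.1}
$$

A main term is a polynomial $f(Y,Z)$ applied to $h_1h_2h_3$, after which we set $a_i=0$ and $X_i=X$.

### Grassmann algebra and the free gauge symmetry

To each field we attach anticommuting variables $\beta,\theta,\gamma$ of ghost numbers $1,-1,-1$. On polynomials in $\alpha_i,P_i,\beta_i,\theta_i,\gamma_i$ we define an odd derivation $Q$, acting from the left:

$$Q\alpha_i=\beta_iP_i,\qquad Q\theta_i=P_i^2,\qquad Q\gamma_i=\alpha_i\cdot P_i+\beta_i\theta_i,\qquad QP_i=Q\beta_i=0. \tag{2.2}$$

This is the transpose of the usual triplet BRST operator, whose ambient form is discussed in [17]. We need only the properties checked below.

For one field we define three linear maps $\mathsf E,\mathsf H,\mathsf F$. Each sends $p(\alpha,P)\,m$, where $m$ is a Grassmann monomial, to $p(\partial_a,\partial_X)\psi_m|_{a=0}$. The tensors $\psi_m$ are

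$$
\begin{aligned}
\mathsf E:&\quad \psi_\beta=\epsilon,\\
\mathsf H:&\quad \psi_1=h,\qquad \psi_{\theta\beta}=C,\qquad \psi_{\gamma\beta}=D,\\
\mathsf F:&\quad \psi_\theta=\mathcal F,\qquad \psi_{\theta\gamma\beta}=\tfrac12\mathcal F',
\end{aligned}\tag{2.3}
$$

and all other monomials are sent to zero. The free theory is summarized by

$$\mathsf E\,Q=\delta\,\mathsf H,\qquad \mathsf H\,Q=\mathsf F. \tag{2.4}$$

To see this, put $\dot p=P\cdot\partial_\alpha\,p$. At $a=0$, applying $\dot p$ to $\psi$ is the same as applying $p$ to $a\cdot\partial\,\psi$. By ghost number, only six cases have to be examined:

$$
\begin{aligned}
Q(p)&=\dot p\,\beta, & Q(p\,\theta)&=pP^2-\dot p\,\theta\beta,\\
Q(p\,\theta\beta)&=pP^2\beta, & Q(p\,\gamma)&=p\,(\alpha\cdot P-\theta\beta)-\dot p\,\gamma\beta,\\
Q(p\,\gamma\beta)&=p\,(\alpha\cdot P)\beta,\qquad & Q(p\,\theta\gamma\beta)&=p\,\big(P^2\gamma\beta-(\alpha\cdot P)\theta\beta\big).
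\end{aligned}\tag{2.5}
$$

Under $\mathsf E$ the left column gives $\delta h$, $\delta C$ and $\delta D$. Under $\mathsf H$ the right column gives $\mathcal F$, $0$ and $\frac12\mathcal F'$, by (1.2) and (1.3).

For three fields we write a polynomial $\omega$ as a sum of ordered products $\omega_1\omega_2\omega_3$. We set $\langle\omega\rangle_{\mathsf{EHH}}=\int\mathsf E(\omega_1)\mathsf H(\omega_2)\mathsf H(\omega_3)$, and similarly for other choices of maps. The Leibniz rule and (2.4) give the variation under the first gauge transformation:

$$\delta_1\langle\omega\rangle_{\mathsf{HHH}}=\langle Q\omega\rangle_{\mathsf{EHH}}+\langle\omega\rangle_{\mathsf{EFH}}+\langle\omega\rangle_{\mathsf{EHF}}. \tag{2.6}$$

The last two terms are proportional to the free equations. So it suffices to find $\omega$ with $Q\omega\simeq0$, where $\simeq$ means equality inside $\langle\ \rangle_{\mathsf{EHH}}$ and its two cyclic images.

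### Grassmann algebra and total derivatives

Let $N$ count powers of a variable, and define the even derivations

$$w_i=N_{P_i}-N_{\alpha_i}-2N_{\beta_i}+2N_{\theta_i},\qquad \tau_i=\alpha_i\cdot\partial_{P_i}+2\gamma_i\partial_{\theta_i}. \tag{2.7}$$

The tensors $h,C,D,\epsilon$ have ranks $s,\ s-1,\ s-2,\ s-1$ and degrees $s-2,\ s-3,\ s-2,\ s-1$. In each case a monomial of weight $w_i$ is therefore mapped to a function of degree $-w_i-2$. We say that $\omega$ has *level* $n$ if $w_1+w_2+w_3=-2n$. Its integrand then has degree $2n-6$.

The operator $P$ is the total ambient derivative. Apply (1.5) to the current obtained from $P_i^A\omega$. Contraction with $X_A$ gives the degree of the $i$-th factor, so

$$(P_i\cdot P)\,\omega\simeq-\lambda_n(w_i+2)\,\omega\qquad\text{for }\omega\text{ of level }n+1. \tag{2.8}$$

Now apply (1.5) to the current obtained from $\alpha_i^A\omega$. Moving $X\cdot\partial_{a_i}$ through the derivatives produces $-\alpha_i\cdot\partial_{P_i}$. On reaching the field it annihilates $h,D,\epsilon$ and turns $C$ into $-2D$, which is the action of $-2\gamma_i\partial_{\theta_i}$. Hence

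$$(\alpha_i\cdot P)\,\omega\simeq-\lambda_n\,\tau_i\,\omega\qquad\text{for }\omega\text{ of level }n. \tag{2.9}$$

### Cancellation of the curvature terms

Up to conventions, the following combinations are those of the flat constructions [6, 7, 8]:

$$\hat Y_i=Y_i+\beta_i\vartheta_i,\qquad \hat Z_i=Z_i-\beta_{i+1}\gamma_{i-1},\qquad \vartheta_i=\tfrac12(\theta_{i-1}-\theta_i-\theta_{i+1}). \tag{2.10}$$

They are even, $\hat Y_i$ has level 0, and $\hat Z_i$ has level 1. From (2.2) and $\vartheta_1+\vartheta_2=-\theta_2$ we find

$$Q\hat Y_1=\tfrac12\beta_1\,P\cdot(P_1+P_2-P_3),\qquad Q\hat Z_3=\beta_2\hat Y_1-\beta_1\hat Y_2+\beta_1\,\alpha_2\cdot P, \tag{2.11}$$

together with the cyclic images. In flat space the terms with $P$ drop out. Here they must be evaluated with (2.8) and (2.9). We need

$$\tau_2\hat Y_1=\hat Z_3,\qquad \tau_2\hat Y_2=-\beta_2\gamma_2,\qquad \tau_2\hat Y_3=\beta_3\gamma_2,\qquad \tau_2\hat Z_j=0, \tag{2.12}$$

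and, for $W=\frac12(w_1+w_2-w_3)$,

$$
\begin{gathered}
W\beta_1=-\beta_1,\qquad \beta_1W\hat Y_1=0,\qquad W\hat Y_2=-\hat Y_2-\beta_2\vartheta_3,\qquad W\hat Y_3=\hat Y_3-\beta_3\vartheta_2,\\
W\hat Z_1=\beta_2\gamma_3,\qquad W\hat Z_2=-\beta_3\gamma_1,\qquad W\hat Z_3=-\hat Z_3 .
\end{gathered}\tag{2.13}
$$

Let $f_n(Y,Z)$ be homogeneous of degree $n$ in the $Z_i$. In (2.14)–(2.18), all polynomials in $Y,Z$ are evaluated at $\hat Y,\hat Z$. By the chain rule,

$$Qf_n=\sum_i\big[(Q\hat Y_i)\,y_if_n+(Q\hat Z_i)\,z_if_n\big].$$

The element $\beta_1y_1f_n$ has level $n+1$. Thus (2.8) gives $(Q\hat Y_1)y_1f_n\simeq-\lambda_n(W+1)\beta_1y_1f_n$, that is,

$$
\begin{aligned}
(Q\hat Y_1)\,y_1f_n\simeq\lambda_n\beta_1\big[&\hat Y_2y_2-\hat Y_3y_3+\hat Z_3z_3\\
&+\beta_2(\vartheta_3y_2-\gamma_3z_1)+\beta_3(\vartheta_2y_3+\gamma_1z_2)\big]y_1f_n .
\end{aligned}\tag{2.14}
$$

The element $\beta_1z_3f_n$ has level $n$, and (2.9) gives

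$$\beta_1(\alpha_2\cdot P)\,z_3f_n\simeq-\lambda_n\beta_1\big[\hat Z_3y_1-\beta_2\gamma_2y_2+\beta_3\gamma_2y_3\big]z_3f_n. \tag{2.15}$$

Introduce the operators

$$\mathcal K_i=Y_{i-1}z_{i+1}-Y_{i+1}z_{i-1},\qquad \mathcal K_i'=(Y_{i+1}y_{i+1}-Y_{i-1}y_{i-1})\,y_i. \tag{2.16}$$

The terms with $\hat Z_3$ cancel between (2.14) and (2.15). The sum of these two expressions is

$$
\begin{gathered}
\lambda_n\big[\beta_1\mathcal K_1'+\beta_1\beta_2B_3-\beta_3\beta_1B_2\big]f_n,\\
B_3=\vartheta_3y_1y_2-\gamma_3y_1z_1+\gamma_2y_2z_3,\qquad
B_2=\vartheta_2y_3y_1-\gamma_2y_3z_3+\gamma_1y_1z_2 .
\end{gathered}\tag{2.17}
$$

Now $\beta_3\beta_1B_2$ is the image of $\beta_1\beta_2B_3$ under the cyclic shift $i\to i-1$. These terms therefore cancel in the sum over the three cyclic images of (2.17). The part of (2.11) without $P$ contributes $\sum_i\beta_i\mathcal K_if_n$, and we arrive at

$$\boxed{\;Q\,f_n(\hat Y,\hat Z)\simeq\sum_{i=1}^3\beta_i\,\big[(\mathcal K_i+\lambda_n\mathcal K_i')f_n\big](\hat Y,\hat Z)\;} \tag{2.18}$$

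Suppose that $f=\sum_nf_n$ satisfies

$$\mathcal K_if_{n+1}+\lambda_n\mathcal K_i'f_n=0\qquad\text{for all } i \text{ and } n. \tag{2.19}$$

Then $\hat f=f(\hat Y,\hat Z)$ obeys $Q\hat f\simeq0$. By (2.6), the vertex $S[f]=\langle\hat f\rangle_{\mathsf{HHH}}$ has the variation

$$\delta_1S[f]=\langle\hat f\rangle_{\mathsf{EFH}}+\langle\hat f\rangle_{\mathsf{EHF}}, \tag{2.20}$$

and cyclically for the other two parameters. This vanishes on the Fronsdal equations, so $S[f]$ solves the cubic Noether equation. The compensating transformation is given in Appendix C.

Equation (2.19) is the TT condition of [11] in our conventions. We have shown that no further condition and no further counterterm arise off shell.

## 3 The complete cubic interaction

### Trace and de Donder terms

Taylor's formula gives

$$\hat f=\prod_{i=1}^3(1+\beta_i\rho_i)\,f,\qquad \rho_i=\vartheta_iy_i-\gamma_{i+1}z_{i-1}. \tag{3.1}$$

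Consider the term which contains $\beta_i$ exactly for $i$ in a subset $I$. It survives under $\mathsf H$ only if each field in $I$ receives exactly one of $\theta,\gamma$ and the other fields receive none. Such an assignment is a permutation of $I$, and ordering the Grassmann variables produces its sign. The term is thus a principal minor multiplied by $\prod_{j\notin I}h_j$. Summing over $I$, we obtain $S[f]=\int\mathcal L[f]$ with

$$
\boxed{\;\mathcal L[f]=\det\begin{pmatrix}
h_1+\frac12y_1C_1&\frac12y_1C_2+z_3D_2&-\frac12y_1C_3\\[3pt]
-\frac12y_2C_1&h_2+\frac12y_2C_2&\frac12y_2C_3+z_1D_3\\[3pt]
\frac12y_3C_1+z_2D_1&-\frac12y_3C_2&h_3+\frac12y_3C_3
\end{pmatrix}f(Y,Z)\;}\tag{3.2}
$$

In each term of the determinant, $y_i$ and $z_i$ act on $f$. The resulting polynomial in $Y,Z$ is then applied to the three tensors of that term. Written out,

$$
\begin{aligned}
\mathcal L[f]=\Big[&h_1h_2h_3+\tfrac12y_1y_2y_3\,C_1C_2C_3+z_1z_2z_3\,D_1D_2D_3\\
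&+\tfrac12\sum_{\rm cyclic}\big(y_1\,C_1h_2h_3+y_1y_2\,C_1C_2h_3+y_2z_3\,C_1D_2h_3\\
&\qquad\qquad\quad+y_2y_3z_3\,C_1D_2C_3+y_3z_1z_3\,C_1D_2D_3\big)\Big]f .
\end{aligned}\tag{3.3}
$$

### Recurrence relations and their solution

For fixed spins the general main term is

$$f=\sum_{\mathbf n}c(\mathbf n)\prod_{i=1}^3\frac{Y_i^{m_i}Z_i^{n_i}}{m_i!\,n_i!},\qquad n=n_1+n_2+n_3,\qquad m_i=s_i+n_i-n, \tag{3.4}$$

summed over $\mathbf n=(n_1,n_2,n_3)$ with all $n_i,m_i\ge0$. Let $e_i$ be the unit vectors. Equation (2.19) with $i=1$ becomes

$$m_3\big[c(\mathbf n+e_2)-\lambda_nc(\mathbf n)\big]=m_2\big[c(\mathbf n+e_3)-\lambda_nc(\mathbf n)\big],\qquad m_1\ge1. \tag{3.5}$$

This relation and its cyclic images hold whenever

$$c(\mathbf n+e_i)=\lambda_nc(\mathbf n)+m_i\,\tilde c(\mathbf n) \tag{3.6}$$

with some $\tilde c$ independent of $i$.

Fix an integer $k$ with $0\le k\le s_{\min}=\min(s_1,s_2,s_3)$. With $(x)_n$ the Pochhammer symbol, put

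$$U_j(\mathbf n)=\sum_{l=k}^{j}\frac{(-1)^{l-k}}{(l-k)!\,(j-l)!}\prod_{i=1}^3(s_i-l+1)_{n_i},$$

which is zero for $j<k$. Raising $n_i$ by one multiplies the $l$-th product by $m_i+(n+1-l)$. Hence

$$U_{n+1}(\mathbf n+e_i)=U_n(\mathbf n)+m_iU_{n+1}(\mathbf n).$$

It follows that $c=\lambda_k\cdots\lambda_{n-1}U_n(\mathbf n)$ satisfies (3.6). Explicitly, this solution vanishes for $n<k$, and for $n\ge k$ it is

$$\boxed{\;c^{(k)}(\mathbf n)=(-2)^{n-k}\Big(k+\frac d2-2\Big)_{n-k}\sum_{l=k}^{n}\frac{(-1)^{l-k}}{(l-k)!\,(n-l)!}\prod_{i=1}^3(s_i-l+1)_{n_i}\;} \tag{3.7}$$

Call the corresponding polynomial $f^{(k)}$. Its component with the most derivatives is the flat main term

$$f^{(k)}_k=\frac{G^k}{k!}\prod_{i=1}^3\frac{Y_i^{s_i-k}}{(s_i-k)!}. \tag{3.8}$$

This gives our main result.

*For every $d\ge2$ and all spins, the vertices $S^{(k)}=\int\mathcal L[f^{(k)}]$, $k=0,\dots,s_{\min}$, defined by (3.2), (3.4) and (3.7), solve the cubic Noether equation for Fronsdal fields in $AdS_{d+1}$ with no gauge condition. The vertex $S^{(k)}$ has at most $s_1+s_2+s_3-2k$ derivatives. For $d\ge4$ these vertices form a basis of the local, covariant, parity even solutions modulo total derivatives and local field redefinitions.*

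The last statement is proved in Appendices A and B.

### Self-interaction and the type A theory

The case studied in [1] is $s_1=s_2=s_3=k=s$. Here the solution takes the form

$$f^{(s)}=\sum_{j=0}^{[s/2]}(-2)^j\Big(s+\frac d2-2\Big)_j\,\frac{(Z_1Z_2Z_3)^j\,G^{s-2j}}{j!\,(s-2j)!}. \tag{3.9}$$

Indeed, (3.9) satisfies (2.19) because $\mathcal K_1G=0$ and

$$\mathcal K_1(Z_1Z_2Z_3)=Z_1(Y_3Z_3-Y_2Z_2),\qquad \mathcal K_1'G^m=-m(m-1)\,Z_1(Y_3Z_3-Y_2Z_2)\,G^{m-2}.$$

It is the only solution with this leading term, since the $\mathcal K_i$ have no common kernel with these spins at degree $n>s$ (Appendix A). Up to normalization, the term $j=0$ applied to $h_1h_2h_3$ is the object expanded in [1]. The terms with $j>0$, together with the other entries of (3.2), make it gauge invariant.

The TT vertex of the type A theory [14, 15] is $g_{s_1s_2s_3}Y_1^{s_1}Y_2^{s_2}Y_3^{s_3}$, with known couplings $g_{s_1s_2s_3}$. It acts on fields of degree $-(s_i+d-2)$, that is, on $(-X^2)^{-\nu_i}h_i$ with $\nu_i=s_i+\frac d2-2$.

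To convert it, note that $\exp\sum_it_iY_i$ shifts $X_{i+1}$ by $t_i\alpha_i$. On traceless fields the radial factor of the second field becomes $(1-2t_1X\cdot\alpha_1)^{-\nu_2}$. Tangency of the first field at the point $X+t_3\alpha_3$ replaces $X\cdot\alpha_1$ by $-t_3Z_2$. The generating function acting on the $h_i$ is therefore

$$e^{\sum_it_iY_i}\prod_i(1+2t_{i+1}t_{i-1}Z_i)^{-\nu_i}.$$

Its coefficient of $t_1^{s_1}t_2^{s_2}t_3^{s_3}$ is a polynomial $f^{\rm A}$ of the form (3.4), with

$$c^{\rm A}(\mathbf n)=\prod_{i=1}^3(-2)^{n_i}\Big(s_i+\frac d2-2\Big)_{n_i}. \tag{3.10}$$

These coefficients satisfy (3.6) with $\tilde c=-2c^{\rm A}$. So the type A vertex without gauge fixing is $g_{s_1s_2s_3}\,s_1!\,s_2!\,s_3!\int\mathcal L[f^{\rm A}]$.

### Explicit covariant form

It remains to express the ambient derivatives through $\nabla$. For the field $h$ this is done by recursion in [1, 15]. We need it for $C$ and $D$ as well, and the standard covariant Taylor expansion is a convenient way to treat all three.

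Derivatives of a tensor $\psi$ are generated by $\psi(X+\xi;a)$. In the frame $X,e_\mu$ at the base point, write $\xi=\xi^uX+\xi^\mu e_\mu$ and $a=a^uX+a^\mu e_\mu$. Let $\xi^2=(\xi,\xi)$, and let $e$ be the unit vector along $\xi^\mu$. Then

$$X+\xi=R\,(X\cosh\chi+e\sinh\chi),\qquad R=\sqrt{(1+\xi^u)^2-\xi^2},\qquad \tanh\chi=\frac{|\xi|}{1+\xi^u}.$$

The point in brackets is reached along the geodesic with initial vector $\zeta=\chi e$. Parallel transport along it takes $e$ to $X\sinh\chi+e\cosh\chi$ and fixes the orthogonal directions. Let $\tilde a^\mu$ be the tangential components of $a$ in the transported frame. We find

$$\zeta^\mu=\xi^\mu\sum_{j\ge0}\frac{(\xi^2)^j}{(2j+1)(1+\xi^u)^{2j+1}},\qquad \tilde a^\mu=a^\mu+\frac{\xi^\mu}{R}\left[\frac{(a,\xi)}{1+\xi^u+R}-a^u\right]. \tag{3.11}$$

These are power series in $\xi$, so they hold in any signature. By Taylor's formula along the geodesic, a tangent tensor of degree $\Delta$ obeys $\psi(X+\xi;a)=R^\Delta\,\tilde\psi$, where

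$$\tilde\psi=\sum_{j\ge0}\frac1{j!}\,\zeta^{\mu_1}\cdots\zeta^{\mu_j}\,(\nabla_{\mu_1}\cdots\nabla_{\mu_j}\psi)(x;\tilde a). \tag{3.12}$$

By (1.4), $C=\mathcal C-2(X\cdot a/X^2)D$ with $\mathcal C$ tangent. The first order of (3.12) identifies $\mathcal C$ with the $AdS$ de Donder tensor $(\nabla,\partial_a)h-(a,\nabla)D$. Consequently

$$
\begin{gathered}
h(X+\xi;a)=R^{s-2}\tilde h,\qquad D(X+\xi;a)=R^{s-2}\tilde D,\\
C(X+\xi;a)=R^{s-3}\tilde{\mathcal C}+2R^{s-4}\big[(a,\xi)-(1+\xi^u)a^u\big]\tilde D .
\end{gathered}\tag{3.13}
$$

The vertex in $AdS$ covariant derivatives is (3.2) with the entries (3.13) and with

$$Y_i=(\partial_{a_i},\partial_{\xi_{i+1}})-\partial_{a_i^u}\partial_{\xi^u_{i+1}},\qquad Z_i=(\partial_{a_{i+1}},\partial_{a_{i-1}})-\partial_{a^u_{i+1}}\partial_{a^u_{i-1}}, \tag{3.14}$$

evaluated at $\xi_i=a_i=0$. Only finitely many Taylor coefficients contribute, and no covariant derivatives have to be commuted.

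## 4 Conclusion

We have obtained the full off-shell cubic vertices of Fronsdal fields in $AdS_{d+1}$. The determinant (3.2) gives the trace and de Donder terms, the sum (3.7) gives the curvature corrections in ambient form, and (3.13), (3.14) express the result through covariant derivatives. This settles the problem left open in [1] and extends it from one self-interaction to all spins and all numbers of derivatives. It also removes the gauge condition from the type A vertex of [14].

For $d\ge4$ the list is complete in the parity even sector. For $d=2,3$ the vertices are still gauge invariant, but Schouten identities can make them dependent or allow additional ones [12], and we make no completeness claim there. Parity odd vertices and consistency at quartic order are not considered.

## Appendix A: Uniqueness of the off-shell completion in flat space

In this appendix and the next, $d\ge4$. A vertex is a trilinear polynomial in the fields and their derivatives, contracted with the metric. It is *trivial* if it is a total derivative plus terms proportional to Fronsdal tensors and their derivatives. Such terms are exactly those removable by local field redefinitions. A vertex is *consistent* if each of its three gauge variations is trivial in the same sense.

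Here we work in flat $d+1$ dimensional space and over $\mathbb C$. We show that a consistent vertex is fixed by its TT part. This is known [4], but we include a proof because its first step is needed again in Appendix B.

**A regular sequence.** Consider the $d+10$ homogeneous equations

$$\alpha_i^2=\alpha_i\cdot P_i=P_i^2=0,\qquad P^\mu=0 \tag{A.1}$$

in $\mathbb C^{6d+6}$. If all $P_i\ne0$, the momenta range over a set of dimension $2d-1$ and each $\alpha_i$ over a set of dimension $d-1$. The total is $5d-4$. The strata with one or three vanishing momenta have the smaller dimensions $4d-2$ and $3d$. The codimension thus equals the number of equations, so (A.1) is a regular sequence.

For one field let

$$\mathcal R=\mathbb C[\alpha,P]/(\alpha^2,\alpha\cdot P,P^2),\qquad \mathcal P=\mathbb C[\alpha,P]/(\alpha^2).$$

At fixed degree in $\alpha$, these are the linear expressions in a TT solution and in an off-shell gauge parameter. We write triple tensor products by juxtaposition. Call such a product *acyclic* if its Koszul homology with respect to the total momentum $P^\mu$ vanishes in positive degrees.

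By regularity, $\mathcal{RRR}$ is acyclic. Any product with a factor $\mathcal P$ is also acyclic, because it is free over $\mathbb C[P^\mu]$.

**Uniqueness.** Let $\mathcal M$ be the module of linear expressions in $h$ modulo the Fronsdal equation. Let $\mathcal N\subset\mathcal M$ be generated by $C$ and $D$, so that $\mathcal M/\mathcal N=\mathcal R$.

The gauge variation sends $pC+qD\in\mathcal N$ to $pP^2+q\,\alpha\cdot P\in\mathcal P$. If this image vanishes, regularity gives $(p,q)=r\,(-\alpha\cdot P,P^2)$ modulo $\alpha^2$. By (1.3) the element is then $\frac12r\mathcal F'$, which is zero in $\mathcal M$. So we have two exact sequences,

$$0\to\mathcal N\xrightarrow{\ \delta\ }\mathcal P\to\mathcal R\to0,\qquad 0\to\mathcal N\to\mathcal M\to\mathcal R\to0. \tag{A.2}$$

Applying their long exact sequences one factor at a time shows that all triple products of $\mathcal R,\mathcal P,\mathcal N,\mathcal M$ are acyclic. Hence (A.2) stays exact after tensoring with two other factors and reducing modulo $P^\mu$, that is, modulo total derivatives.

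Take a consistent vertex with zero image in $\mathcal{RRR}/P$. Its image in $\mathcal{MRR}/P$ lies in $\mathcal{NRR}/P$, where $\delta_1$ is injective, and so it vanishes. Its image in $\mathcal{MMR}/P$ then lies in $\mathcal{MNR}/P$, and vanishes by the injectivity of $\delta_2$. The same step with $\delta_3$ shows that the vertex is trivial.

**TT parts.** A scalar in $\mathcal{RRR}/P$ is a polynomial $f(Y,Z)$. The six variables are algebraically independent there, since for $d+1\ge5$ the vectors $\alpha_1,\alpha_2,\alpha_3,P_1,P_2$ can have any Gram matrix. Consistency therefore requires $\mathcal K_if=0$.

At fixed generic $Y$, the vector fields $\mathcal K_i$ span the planes $G=\text{const}$. A solution of degree $k$ in $Z$ is thus $K(Y)G^k$ with $K$ rational. Both $KY_1^k$ and $KY_2^k$ are polynomials, so $K$ is a polynomial. The spins then force $k\le s_{\min}$ and make $f$ a multiple of (3.8).

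## Appendix B: The basis of cubic vertices in $AdS$

The *top part* of an expression with at most $N$ derivatives is its part with exactly $N$ derivatives, read in flat space.

We use the standard fact that the $AdS$ Fronsdal equations, and the TT equations $D=\mathcal C=\mathcal F=0$, have no integrability conditions beyond the flat ones. Precisely, if an expression vanishes by virtue of the $AdS$ equations, then its top part vanishes by virtue of the flat equations.

The reason is as follows. All identities among the flat equations are generated by the Bianchi identity in the first case, and by the commutativity of trace, divergence and $\Box$ in the second. Each of these holds in $AdS$ up to lower order multiples of the equations. So a cancellation of leading terms in a combination of the equations can always be removed, lowering its order. The property passes to products of distinct fields, because top parts of a tensor product are tensor products of top parts.

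In (3.13) every ambient derivative yields at most one $\nabla$, and every normal component costs a derivative. The top part of $S^{(k)}$ is therefore a flat vertex with $s_1+s_2+s_3-2k$ derivatives and TT part (3.8).

**Spanning.** Let $S$ be a consistent vertex with at most $N$ derivatives. Integrate $\delta_iS$ by parts so that $\epsilon_i$ carries no derivative. The traceless coefficient of $\epsilon_i$ has at most $N+1$ derivatives and vanishes on the equations of the other two fields. Its top part then vanishes on the flat equations. Hence the top part of $S$ is a consistent flat vertex.

By Appendix A, this top part equals a multiple of the top part of $S^{(k)}$, where $N=s_1+s_2+s_3-2k$, plus a trivial flat vertex with $N$ derivatives. The multiple is zero if no admissible $k$ exists. Replacing flat derivatives and Fronsdal tensors by their $AdS$ versions lifts the trivial flat vertex to a trivial $AdS$ vertex. Subtracting both contributions from $S$ leaves a consistent vertex with fewer derivatives. Induction on $N$ shows that the $S^{(k)}$ span.

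**Independence.** Suppose that a nonzero combination of the $S^{(k)}$ is trivial. Let $k$ be the smallest index that occurs, and put $N=s_1+s_2+s_3-2k$. On TT solutions the Lagrangian equals $\nabla_\mu J^\mu$. Choose $J$ with the smallest number $N'$ of derivatives modulo the TT equations.

If $N'\ge N$, the top part of $J$ satisfies $P_\mu J^\mu_{\rm top}=0$ in $\mathcal{RRR}$. Acyclicity gives $J^\mu_{\rm top}=P_\nu\Sigma^{\mu\nu}$ with $\Sigma$ antisymmetric. We may take $\Sigma$ covariant, by complete reducibility of the orthogonal group. Then $J^\mu-\nabla_\nu\Sigma^{\mu\nu}$ has the same divergence and fewer derivatives, contrary to the choice of $J$.

Hence $N'<N$. Comparing terms with $N$ derivatives now shows that (3.8) vanishes in $\mathcal{RRR}/P$. This contradicts the algebraic independence of $Y_i,Z_i$, and the basis property is proved.

The argument used only TT solutions. It therefore also shows that two consistent $AdS$ vertices which agree on TT solutions differ by a trivial vertex.

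## Appendix C: Deformation of the gauge transformations

In (2.20) we may set $\theta_1=\gamma_1=0$ and keep only the terms of (3.1) with $\beta_1$:

$$\beta_1\big[\rho_1-\beta_2\rho_1\rho_2-\beta_3\rho_1\rho_3-\beta_2\beta_3\rho_1\rho_2\rho_3\big]f .$$

A term with $\gamma_j$ but without $\beta_j$ is mapped to zero. This removes the product $\rho_1\rho_3$, which is proportional to $\gamma_2$, and the terms of $\rho_1\rho_2$ that contain $\gamma_3$. What remains is

$$
\begin{aligned}
\rho_1&\to\tfrac12y_1(\theta_3-\theta_2),\\
\rho_1\rho_2&\to\tfrac12y_1y_2\,\theta_2\theta_3+\tfrac12y_2z_3\,\gamma_2(\theta_2+\theta_3),\\
\rho_1\rho_2\rho_3&=-\tfrac12y_2y_3z_3\,\gamma_2\theta_2\theta_3+\tfrac12y_3z_1z_3\,\gamma_2\gamma_3(\theta_2-\theta_3).
\end{aligned}
$$

Using (2.3), we obtain the exact variation

$$
\begin{aligned}
\delta_1S[f]=\frac12\int\epsilon_1\Big[&-y_1\mathcal F_2h_3+\tfrac12z_3\,\mathcal F_2'\,(y_2h_3+y_2y_3C_3+y_3z_1D_3)\\
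&+(y_1h_2+y_1y_2C_2+y_2z_3D_2)\,\mathcal F_3-\tfrac12y_3z_1z_3\,D_2\mathcal F_3'\Big]f .
\end{aligned}\tag{C.1}
$$

Let $\psi\bullet\psi'=\psi(\partial_a)\psi'(a)$ denote the full contraction of $AdS$ tensors. We normalize the free action as $\frac12\int h\bullet(1-\frac14a^2\Box_a)\mathcal F$. After pullback and integration by parts, (C.1) takes the form

$$\int(T_2\bullet\mathcal F_2+T_3\bullet\mathcal F_3),$$

with local, double traceless $T_j$. Inverting $1-\frac14a^2\Box_a$ on double traceless tensors gives the transformation that cancels it:

$$\delta^{(1)}_{\epsilon_1}h_j=-T_j+\frac{a^2\,\Box_aT_j}{2(d+2s_j-5)},\qquad j=2,3. \tag{C.2}$$

The second term is absent for $s_j<2$. The trace constraints on the fields and parameters are not deformed.

## Appendix D: Two low spin checks

**Three gravitons.** For $s=2$, (3.9) gives $f=\frac12G^2-d\,Z_1Z_2Z_3$. Take three equal TT fields and put

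$$I_1=h^{\mu\nu}h^{\rho\sigma}\nabla_\mu\nabla_\nu h_{\rho\sigma},\qquad I_2=h^{\mu\rho}\nabla_\mu h^{\nu\sigma}\nabla_\nu h_{\sigma\rho},\qquad I_3=h^\mu{}_\nu h^\nu{}_\rho h^\rho{}_\mu .$$

The pullback (3.13) sends $Y_1^2Z_1^2$ to $I_1+2I_3$ and $Y_1Y_2Z_1Z_2$ to $I_2-I_3$. Thus

$$\mathcal L=\tfrac32I_1+3I_2-d\,I_3. \tag{D.1}$$

The on-shell cubic term of the Einstein action with cosmological constant is proportional to $\int h^{\mu\nu}R^{(2)}_{\mu\nu}$, where $R^{(2)}$ is the second order Ricci tensor. On TT solutions $\nabla^2h_{\mu\nu}=-2h_{\mu\nu}$ and $\nabla^\rho\nabla_\mu h_{\rho\nu}=-(d+1)h_{\mu\nu}$. With these,

$$\int h^{\mu\nu}R^{(2)}_{\mu\nu}=\int\big(\tfrac34I_1+\tfrac32I_2-\tfrac d2I_3\big),$$

which is half of the integral of (D.1).

**A graviton and two vectors, off shell.** Take $(s_1,s_2,s_3)=(1,2,1)$ and $k=1$, with fields $u_\mu,h_{\mu\nu},v_\mu$. Then $f=Y_2G-(d-2)Z_1Z_3$. Write $C_1=\nabla^\mu u_\mu$, $C_3=\nabla^\mu v_\mu$, $D=\frac12h^\mu{}_\mu$ and $\mathcal C_\mu=\nabla^\nu h_{\mu\nu}-\nabla_\mu D$. Equations (3.3) and (3.13) give

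$$
\begin{aligned}
\mathcal L={}&u^\mu\nabla_\mu h^{\nu\rho}\nabla_\nu v_\rho+h^{\mu\nu}\big(u^\rho\nabla_\mu\nabla_\nu v_\rho+\nabla_\rho u_\mu\nabla_\nu v^\rho-d\,u_\mu v_\nu\big)+\mathcal C^\mu u^\rho\nabla_\mu v_\rho\\
&+\tfrac12\big[u^\mu v^\nu\nabla_\mu\mathcal C_\nu+\mathcal C^\mu v^\rho\nabla_\rho u_\mu+C_1h^{\mu\nu}\nabla_\mu v_\nu+h^{\mu\nu}u_\mu\nabla_\nu C_3\\
&\qquad+C_1\,\mathcal C^\mu v_\mu+C_3\,\mathcal C^\mu u_\mu+D\,v^\mu\nabla_\mu C_1+D\,C_1C_3\big].
\end{aligned}\tag{D.2}
$$

Let $F^u,F^v$ be the field strengths and $\mathcal F^u_\nu=\nabla^\mu F^u_{\mu\nu}$, $\mathcal F^v_\nu=\nabla^\mu F^v_{\mu\nu}$. Integrating by parts, without using any field equation, turns (D.2) into

$$
\begin{aligned}
&-h^{\mu\nu}\big(F^u_{\mu\rho}F^v_{\nu}{}^{\rho}-\tfrac14g_{\mu\nu}F^u_{\rho\sigma}F^{v\,\rho\sigma}\big)\\
&\qquad+\tfrac12\mathcal F^{\mu\nu}u_\mu v_\nu-\tfrac12h^{\mu\nu}\big(\mathcal F^u_\mu v_\nu+u_\mu\mathcal F^v_\nu\big)+D\,u^\mu\mathcal F^v_\mu .
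\end{aligned}\tag{D.3}
$$

This is the coupling to the Maxwell stress tensor, including its trace term, plus a field redefinition. Its variation under $\delta u_\mu=\nabla_\mu\epsilon$ agrees with (C.1).
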